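\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,indentfirst}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\tv}{\widetilde{\bm{v}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tm}{\widetilde{\mu}}
\newcommand{\Hs}{\bm{H}_\sigma}
\newcommand{\Vs}{\bm{V}_\sigma}
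\newcommand{\Ws}{\bm{W}_\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Global Weak Solutions to the Doi--Marrucci--Greco $Q$-Tensor System
with Degenerate Mobility and Singular Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the $Q$-tensor equations for nematic flow that are obtained from
Doi's molecular theory, with the Marrucci--Greco potential, by the Bingham closure or
by the quadratic closure. The Navier--Stokes equations are coupled to a quasilinear
system whose mobility degenerates on the boundary of the set of physical tensors. For
all initial data of finite energy, and with no smallness condition on the coefficients,
we construct global weak solutions in bounded domains of dimension two and three. We
also prove weak--strong uniqueness. A semi-Galerkin scheme keeps the approximate tensors
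physical. Compactness comes from a second entropy, whose gradient is mapped by the
mobility, up to a controlled error, to the gradient of the convex function
$-\det(Q+I/3)^{1/3}$.
\end{abstract}

\section{Introduction}

\noindent Molecular theories describe a nematic liquid crystal by the distribution of
the orientations of its rod-like molecules. Doi's theory \cite{Doi}, supplemented with
the distortion potential of Marrucci and Greco \cite{MG}, is a standard model of this
kind \cite{FSL}. It is usually reduced to a system for the second moment of the
distribution by means of a closure relation \cite{CL,Doi,HLWZZ}.

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded smooth domain. The reduced system, in
dimensionless form, reads
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\bv+(\bv\cdot\nabla)\bv-\nu\Delta\bv-\beta\dv(\cM_Q\nabla\bv)+\nabla\pi
 =\dv(\cJ_Q^*\mu)-L\dv(\nabla Q\odot\nabla Q),\label{sysa}\\
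&\dv\bv=0,\label{sysb}\\
&\partial_tQ+(\bv\cdot\nabla)Q=\cJ_Q(\nabla\bv-\Gamma\mu),\label{sysc}\\
&\mu=\psi'(Q)-\alpha Q-L\Delta Q,\label{sysd}
\end{align}
\end{subequations}
in $\Omega\times(0,\infty)$. We impose the boundary conditions
\begin{equation}\label{bc}
\bv=\bm0\quad\text{and either}\quad \text{(N)}\ \ \partial_{\bm n}Q=0
\quad\text{or}\quad\text{(D)}\ \ Q=Q_b\qquad\text{on }\partial\Omega\times(0,\infty),
\end{equation}
and the initial conditions
\begin{equation}\label{ic}
\bv(0)=\bv_0,\qquad Q(0)=Q_0\qquad\text{in }\Omega .
\end{equation}
Here $\bv$ is the velocity, $\pi$ the pressure and $\mu$ the chemical potential, and
$(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. The order parameter $Q$ belongs
to the space $\cS$ of symmetric traceless $3\times3$ matrices. The constants $\nu,\beta$
are viscosities, $\Gamma$ is proportional to the rotational diffusivity, $\alpha$ is the
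strength of the Maier--Saupe interaction and $L$ is the elastic constant.

The matrix $M=Q+\frac13I$ is the second moment of a probability density on
$\mathbb S^2$. Hence $Q$ has to lie in the \emph{physical set}
\[
K=\{Q\in\cS:\ d(Q)>0\},\qquad d(Q):=\text{the smallest eigenvalue of }M .
\]
For $A\in\R^{3\times3}$ and symmetric $X$, the mobility operator and its adjoint are
\begin{equation}\label{J}
\cJ_QA=AM+MA^T-2\cM_QA,\qquad \cJ_Q^*X=2(XM-\cM_QX).
\end{equation}
The operator $\cM_Q$ stands for the fourth moment. A closure specifies it, together with
the entropy $\psi$. The \emph{Bingham closure} \cite{CL,HLWZZ} is
\begin{equation}\label{bing}
\cM_QA=\int_{\mathbb S^2}(p\cdot Ap)\,p\otimes p\,\rho_Q\,dp,\qquad
\psi(Q)=\int_{\mathbb S^2}\rho_Q\ln(4\pi\rho_Q)\,dp,
\end{equation}
where $\rho_Q$ is the probability density proportional to $e^{p\cdot Bp}$, $B\in\cS$,
with second moment $M$. In this case $\psi$ is the singular potential of Ball and
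Majumdar \cite{BM}. Doi's \emph{quadratic closure} \cite{Doi} is
\begin{equation}\label{quad}
\cM_QA=(A:M)M,\qquad \psi(Q)=-\tfrac12\ln\det(3M).
\end{equation}

Both closures satisfy $\cJ_Q\psi'(Q)=\cJ_Q^*\psi'(Q)=3Q$. Thus \eqref{sysc} is the same as
\begin{equation}\label{moment}
\partial_tQ+(\bv\cdot\nabla)Q=\cJ_Q\big(\nabla\bv+\Gamma\alpha Q+\Gamma L\Delta Q\big)-3\Gamma Q,
\end{equation}
which is the closed second moment of the Smoluchowski equation. Smooth solutions obey
the energy law
\begin{equation}\label{BEL}
\frac{d}{dt}\cE(\bv,Q)+\int_\Omega\Big(\nu|\nabla\bv|^2+\beta\nabla\bv:\cM_Q\nabla\bv
+\Gamma\mu:\cJ_Q\mu\Big)dx=0,
\end{equation}
where
\[
\cE(\bv,Q)=\int_\Omega\Big(\frac12|\bv|^2+\psi(Q)-\frac\alpha2|Q|^2+\frac L2|\nabla Q|^2\Big)dx .
\]

The closest earlier result is that of Li, Wang and Zhang \cite{LWZ}. For the Bingham
closure in $\R^3$, with a more general quadratic elastic energy, they obtained
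local-in-time strong solutions for regular data that stay away from $\partial K$, and
they justified the Ericksen--Leslie limit. We know of no global existence theorem for
large data for either closure, even when $n=2$ or when the flow is omitted.

The obstacle is the degeneracy of the mobility. If $e$ is a unit eigenvector of $M$ for
the eigenvalue $d(Q)$, then $(e\otimes e):\cJ_Q(e\otimes e)\le2d(Q)$. So \eqref{moment}
loses parabolicity on $\partial K$, in the manner of the scalar equation
$\partial_tu=u\Delta u$, whose weak solutions need not be unique \cite{BDU}. The energy
law bounds $\Delta Q$ only in $L^1$. This bound does not identify the weak limit of
$\cJ_Q\Delta Q$, and it does not exclude concentration of $\nabla Q\odot\nabla Q$.
Moreover, $\cJ_Q$ is not a scalar, so the usual maximum principle is unavailable.

For both closures and both boundary conditions we prove:
\begin{itemize}
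\item[(1)] every initial datum of finite energy gives rise to a global weak solution,
for $n=2$ and $n=3$, and this solution gains integrability of $1/d(Q)$ and $\nabla^2Q$
at positive times (Theorem \ref{thm1});
\item[(2)] every weak solution coincides with a classical solution having the same
data, as long as the latter exists (Theorem \ref{thm2}).
\end{itemize}

Our starting point is the method used by He \cite{He} for a
Cahn--Hilliard--Navier--Stokes system with chemotaxis, which builds on the semi-Galerkin
scheme of Lin and Liu \cite{LL}. Only the velocity is discretized. The order parameter
solves its own equation, with the singular potential left intact, and therefore remains
physical at the approximate level. In \cite{He} this controls an indefinite part of the
energy with no restriction on the coefficients. Here it controls the Maier--Saupe term,
and it is also what gives the approximate problem a meaning, since the Bingham closure
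is undefined outside $K$. We combine the scheme with a Yosida approximation of the
Laplacian.

The new ingredient is the pair of functions
\begin{equation}\label{pair}
\Phi(Q)=\tfrac16(\det M)^{1/3}\tr M^{-1},\qquad G(Q)=-(\det M)^{1/3}.
\end{equation}
The function $G$ is convex. The identity $\cJ_Q\Phi'=G'$ holds exactly for the quadratic
closure, and up to an error controlled by the dissipation for the Bingham closure.
Testing \eqref{sysc} with $\Phi'(Q)$ therefore gives the elastic term a sign, and it
raises the integrability of $\Delta Q$ above $L^1$. The pair \eqref{pair} plays the role
that entropy estimates play for scalar equations with degenerate mobility
\cite{BBD,BF,EG}. For uniqueness we use the relative energy method \cite{Daf}, together
with a second pair of this kind that is supported near $\partial K$.

We add a short account of related work. Global results for $Q$-tensor flows concern
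mainly the phenomenological Beris--Edwards system, whose mobility is a positive
constant; see \cite{ADL,LWX,PZ,ZSX} for polynomial potentials. With the Ball--Majumdar
potential, global weak solutions were constructed in \cite{FRSZ,Wi}, and partial
regularity in the co-rotational case was proved in \cite{DHW}. Gradient flows with
constant mobility, singular potential and anisotropic elasticity are treated in
\cite{LLX,LX}. In these problems the dissipation bounds $\Delta Q$ in $L^2$. For kinetic
models of Doi type without the term $\Delta Q$ in the potential, see \cite{CM,LM}.

Section \ref{sec2} contains the notation and the statements. Existence is proved in
Section \ref{sec3} and weak--strong uniqueness in Section \ref{sec4}. The Appendix
establishes the properties of the two closures that are used throughout.

\section{Main Results}\label{sec2}

\subsection{Preliminaries}

\noindent We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
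$L^2(\Omega)$, and we put $\Omega_T=\Omega\times(0,T)$. Our conventions are
$A:B=\tr(A^TB)$, $(\nabla\bv)_{ij}=\partial_jv_i$ and $(\dv A)_i=\partial_jA_{ij}$. If
$n=2$, then $\nabla\bv$ is completed by zeros to a $3\times3$ matrix, and \eqref{sysa}
is imposed on the two planar components. A prime denotes the gradient in $\cS$.

Let $\Vs$ be the space of divergence-free fields in $H^1_0(\Omega;\R^n)$, let $\Hs$ be
its closure in $L^2$, and let $\Ws=\Vs\cap H^4\subset C^2(\overline\Omega)$. We set
\[
a_Q(\bv,\bz)=\nu(\nabla\bv,\nabla\bz)+\beta(\cM_Q\nabla\bv,\nabla\bz),\qquad
|X|_Q^2=X:\cJ_QX\quad(X\in\cS).
\]

The set $K$ is bounded, open and convex, and $d$ is $1$-Lipschitz with $d\le\frac13$.
For both closures, $\psi$ and $\cM_Q$ are smooth on $K$, the function $\psi$ is convex,
$\psi\ge\psi(0)=0$, and $\psi(Q)\to\infty$ as $Q\to\partial K$. This is clear for
\eqref{quad}. For \eqref{bing} it is known, together with the facts that $B\in\cS$ is
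uniquely determined by $Q\in K$ and that $B=\psi'(Q)$; see \cite{BM,FRSZ,Wi}. We put
$\psi=+\infty$ outside $K$. In both cases $\tr\cM_QA=A:M$, so $\cJ_Q$ takes values in
$\cS$.

\begin{lemma}\label{clos}
Consider either closure and let $Q\in K$. In a suitable orthonormal basis,
\[
M=\diag(m_1,m_2,m_3),\quad\psi'(Q)=\diag(b_1,b_2,b_3),\qquad
m_1\le m_2\le m_3,\quad b_1\le b_2\le b_3 .
\]
There are absolute constants $c,C>0$ such that, for all $X\in\cS$ and
$A\in\R^{3\times3}$:
\begin{itemize}
\item[\rm(a)] $\psi'(Q):\cJ_QA=3Q:A$.
\item[\rm(b)] $\cM_Q$ is symmetric with $0\le A:\cM_QA\le|A|^2$. The operator $\cJ_Q$ is
symmetric and positive on $\cS$, and $|X:\cJ_QA|\le C|X|_Q|A|$.
\item[\rm(c)] $c/d(Q)\le1+b_3-b_1\le C/d(Q)$.
\item[\rm(d)] $|X|\le Cd(Q)^{-1/2}|X|_Q$. If $W\in\cS$ is diagonal and $|W_{ii}|\le m_i$
for $i=1,2$, then $|W:X|\le C|X|_Q$.
\item[\rm(e)] If $Y\in\R^{3\times3}$ is diagonal, then so is $\cM_QY$, and
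$|(\cM_QY)_{ii}|\le Cm_i\sum_jm_j|Y_{jj}|$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. For the Bingham closure, (a) is known
\cite{HLWZZ,LWZ}, and (c) is essentially the blow-up rate found in \cite{LXZ}. By (c),
$1+|\psi'(Q)|$ is comparable to $1/d(Q)$. We shall also use the identity
\begin{equation}\label{cheb}
3\sum_ix_ib_i=\sum_{i<j}(x_j-x_i)(b_j-b_i),\qquad x\in\R^3,
\end{equation}
which holds because $b_1+b_2+b_3=0$.

\subsection{Main results}

\noindent The assumptions are as follows.
\begin{itemize}
\item[(H1)] The pair $(\cM_Q,\psi)$ is given by \eqref{bing} or by \eqref{quad}.
\item[(H2)] The coefficients satisfy $\nu,\Gamma,L>0$, $\beta\ge0$ and $\alpha\in\R$.
\item[(H3)] In case (D), $Q_b\in C^\infty(\overline\Omega;K)$ and
$\cV=H^1_0(\Omega;\cS)$. In case (N) we put $Q_b=0$ and $\cV=H^1(\Omega;\cS)$.
\item[(H4)] The initial data satisfy $\bv_0\in\Hs$, $Q_0\in Q_b+\cV$ and
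$\psi(Q_0)\in L^1(\Omega)$.
\end{itemize}
Condition (H4) only says that the energy is finite. The values of $Q_0$ may come
arbitrarily close to $\partial K$.

\begin{definition}\label{def}\rm
A pair $(\bv,Q)$, with $\mu$ given by \eqref{sysd}, is a \emph{global weak solution} of
\eqref{sys}--\eqref{ic} if the following holds for every $T>0$. First,
\begin{align*}
&\bv\in C_w([0,T];\Hs)\cap L^2(0,T;\Vs)\cap H^1(0,T;\Ws'),\\
&Q-Q_b\in C_w([0,T];\cV),\qquad Q\in K\ \text{a.e. in }\Omega_T,\\
&\partial_tQ,\ \Delta Q,\ 1/d(Q)\in L^1(\Omega_T),\qquad|\mu|_Q\in L^2(\Omega_T).
\end{align*}
Second, \eqref{ic} holds, \eqref{sysc} holds a.e. in $\Omega_T$, and
\begin{align}
&\langle\partial_t\bv,\bz\rangle+a_Q(\bv,\bz)+(\mu,\cJ_Q\nabla\bz)
=(\bv\otimes\bv+L\nabla Q\odot\nabla Q,\nabla\bz)\quad\text{a.e. in }(0,T),\label{weakv}\\
&\int_0^T(\nabla Q,\nabla P)\,dt=-\int_0^T(\Delta Q,P)\,dt,\label{green}
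\end{align}
for all $\bz\in\Ws$ and all $P\in L^2(0,T;\cV)\cap L^\infty(\Omega_T)$. Third, for all
$t\in[0,T]$,
\begin{equation}\label{EI}
\cE(\bv(t),Q(t))+\int_0^t\Big(a_Q(\bv,\bv)+\Gamma\int_\Omega|\mu|_Q^2\,dx\Big)ds
\le\cE(\bv_0,Q_0).
\end{equation}
\end{definition}

\begin{remark}\rm
In case (N), identity \eqref{green} contains the Neumann condition. By \eqref{EI}, we
have $Q(t)\in K$ a.e. in $\Omega$ for \emph{every} $t\ge0$.
\end{remark}

\begin{theorem}[Existence of global weak solutions]\label{thm1}
Let $n=2,3$ and assume {\rm(H1)--(H4)}. Then \eqref{sys}--\eqref{ic} has a global weak
solution such that, for all $0<\tau<T<\infty$,
\begin{equation}\label{gain}
\int_0^T\!\!\int_\Omega\frac{t}{d(Q)^{4/3}}\,dx\,dt<\infty,\qquad
Q\in L^{8/7}(\tau,T;W^{2,8/7}(\Omega)).
\end{equation}
\end{theorem}

\begin{theorem}[Weak--strong uniqueness]\label{thm2}
Let $n=2,3$ and assume {\rm(H1)--(H4)}. Suppose that $\tv\in C^1([0,T];\Ws)$ and
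$\tQ\in C^1([0,T];C^3(\overline\Omega))$ solve \eqref{sys}--\eqref{ic}, and that $\tQ$
maps $\overline\Omega\times[0,T]$ into $K$. Then every global weak solution with the
same data equals $(\tv,\tQ)$ on $[0,T]$.
\end{theorem}

\begin{remark}\rm
The proofs also apply on a flat torus. They use the one-constant form of the elastic
energy in an essential way, and so they do not cover the anisotropic term allowed in the
local theory of \cite{LWZ}. Translational diffusion is not included in \eqref{sys}. We
do not prove that weak solutions are unique in general, or that $d(Q)$ has a positive
lower bound.
\end{remark}

\section{Existence of Global Weak Solutions}\label{sec3}

\noindent We first solve an approximate problem in which $Q$ stays in a compact subset
of $K$ on bounded time intervals. We then derive estimates that are uniform in the
approximation parameter and pass to the limit. The decisive estimate rests on the
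following lemma about the pair \eqref{pair}.

\begin{lemma}\label{ent}
Put $h(Q)=(\det M)^{1/3}/d(Q)$. The function $G$ is convex on $K$. For each $Q\in K$
there is $Z\in\cS$ such that, for all $A\in\R^{3\times3}$ and $X\in\cS$,
\begin{gather}
\Phi'(Q):\cJ_QA=(G'(Q)+Z):A,\label{ent1}\\
|G'(Q)|+|Z|\le Ch,\qquad|Z:X|\le Ch|X|_Q,\qquad
G'(Q):\psi'(Q)\ge c\,\frac hd-C.\label{ent2}
\end{gather}
Moreover, $0\le\Phi\le h$ and $c\,d^{-1/3}\le h\le d^{-2/3}$.
\end{lemma}

\noindent\textbf{Proof.} Convexity of $G$ is Minkowski's determinant inequality. Write
$D=\det M$. The last assertion follows from $\tr M^{-1}\le3/d$ and $d^2/3\le D\le d$.

As a function of the symmetric matrix $M$, with no constraint on the trace, $\Phi$ has
the gradient
\[
Y=\tfrac16D^{1/3}\Big(\tfrac13(\tr M^{-1})M^{-1}-M^{-2}\Big).
\]
It satisfies
\[
Y:M=0,\qquad 2YM=-\tfrac13D^{1/3}\Big(M^{-1}-\tfrac13(\tr M^{-1})I\Big)=G'(Q).
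\]
Since $\cJ_QA$ is traceless, \eqref{J} gives
$\Phi'(Q):\cJ_QA=Y:\cJ_QA=2(YM-\cM_QY):A$. This is \eqref{ent1} with $Z=-2\cM_QY$. Note
that $\tr Z=-2Y:M=0$, and that $Z=0$ for the quadratic closure.

In the basis of Lemma \ref{clos}, the matrix $Y$ is diagonal and $m_j|Y_{jj}|\le h$.
Hence $|G'|\le Ch$. By Lemma \ref{clos}(e), $Z$ is diagonal with $|Z_{ii}|\le Chm_i$.
Lemma \ref{clos}(d) then gives the bound on $Z:X$. Finally, \eqref{cheb} yields
\[
G'(Q):\psi'(Q)=\frac{D^{1/3}}9\sum_{i<j}\Big(\frac1{m_i}-\frac1{m_j}\Big)(b_j-b_i).
\]
All terms of the sum are nonnegative. By $m_3\ge\frac13$ and Lemma \ref{clos}(c), the
term $(i,j)=(1,3)$ is at least $c/d^2$ when $d$ is small. For the remaining values of
$d$, the quotient $h/d$ is bounded. This proves \eqref{ent2}.\hfill$\blacksquare$

\subsection{Semi-Galerkin Scheme}

\noindent The embedding $\Ws\subset\Hs$ is dense and compact. Hence $\Hs$ has an
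orthonormal basis that is also an orthogonal basis of $\Ws$. Let $\bm V_k$ be the span
of its first $k$ elements. The orthogonal projection $\Pi_k$ of $\Hs$ onto $\bm V_k$ is
a contraction in $\Ws$ as well.

For $P\in L^2(\Omega;\cS)$ define
\[
e_k(P)=\min_{R\in Q_b+\cV}\Big(\frac12\|\nabla R\|^2+\frac k2\|R-P\|^2\Big),
\]
and let $\cR_kP$ be the minimizer. Then $R=\cR_kP$ lies in $H^2$ and satisfies
\begin{equation}\label{yos}
\Delta R=k(R-P),\qquad(\nabla R,\nabla X)=-(\Delta R,X)\quad\forall\,X\in\cV .
\end{equation}
The Moreau envelope $e_k$ is of class $C^1$ on $L^2$, with gradient $-\Delta\cR_kP$. By
elliptic regularity, $\cR_k$ is a continuous affine map from $C(\overline\Omega)$ to
$W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. The maximum principle, applied to
$e\cdot Re$ for each constant unit vector $e$, gives
\begin{equation}\label{maxp}
\min_{\overline\Omega}d(\cR_kP)\ge
\min\Big\{\min_{\overline\Omega}d(P),\ \min_{\overline\Omega}d(Q_b)\Big\}.
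\end{equation}

We choose $Q_0^k\in C^1(\overline\Omega;K)$ with
\begin{equation}\label{data}
\|Q_0^k-Q_0\|+\|\psi(Q_0^k)-\psi(Q_0)\|_{L^1}\le1/k .
\end{equation}
To do so, first replace $Q_0$ by $sQ_0$ with $s<1$ close to $1$, using
$0\le\psi(sQ_0)\le\psi(Q_0)$. Then extend by zero and mollify, which keeps the values in
the compact convex set $s\overline K\subset K$.

The approximate problem is to find $\bv(t)\in\bm V_k$ and $Q$ such that, for all
$\bz\in\bm V_k$,
\begin{subequations}\label{app}
\begin{align}
&(\partial_t\bv,\bz)+a_Q(\bv,\bz)+(\mu,\cJ_Q\nabla\bz)
=(\bv\otimes\bv+L\nabla R\odot\nabla R,\nabla\bz),\label{appa}\\
&\partial_tQ+(\bv\cdot\nabla)Q=\cJ_Q(\nabla\bv-\Gamma\mu),\label{appb}\\
&\mu=\psi'(Q)-\alpha Q-L\Delta R,\qquad R=\cR_kQ,\label{appc}\\
&\bv(0)=\Pi_k\bv_0,\qquad Q(0)=Q_0^k .
\end{align}
\end{subequations}

\begin{proposition}\label{prop}
For every $k$, problem \eqref{app} has a solution $\bv\in C^1([0,\infty);\bm V_k)$,
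$Q\in C^1(\overline\Omega\times[0,\infty);K)$. It satisfies
\begin{equation}\label{Ek}
\frac{d}{dt}\cE_k+a_Q(\bv,\bv)+\Gamma\int_\Omega|\mu|_Q^2\,dx=0,
\end{equation}
where $\cE_k=\frac12\|\bv\|^2+\int_\Omega\big(\psi(Q)-\frac\alpha2|Q|^2\big)dx+Le_k(Q)$.
\end{proposition}

\noindent\textbf{Proof.} Constants in this proof may depend on $k$.

\medskip
\textbf{Step 1.} Take data $(\bv^0,Q^0)\in\bm V_k\times C^1(\overline\Omega;K)$, a
number $\varrho\ge\|\bv^0\|+1$ and $\tau\in(0,1]$. Let $\mathcal X_\tau$ be the set of
all $(\bu,P)\in C([0,\tau];\bm V_k\times C(\overline\Omega;\overline K))$ with
$\|\bu(t)\|\le\varrho$. It is complete for the uniform distance. Given
$(\bu,P)\in\mathcal X_\tau$, consider
\begin{equation}\label{aux}
\partial_tQ+(\bu\cdot\nabla)Q=\cJ_QA-3\Gamma Q,\qquad
A=\nabla\bu+\Gamma\alpha Q+\Gamma Lk(\cR_kP-Q),\qquad Q(0)=Q^0 .
\end{equation}
By Lemma \ref{clos}(a),(b) we have $\cJ_Q\psi'(Q)=3Q$. So \eqref{aux} reduces to
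\eqref{appb} when $(\bu,P)=(\bv,Q)$.

The field $\bu$ is $C^2$ in space and vanishes on $\partial\Omega$, so its flow consists
of diffeomorphisms of $\overline\Omega$. Along this flow, \eqref{aux} is an ordinary
differential equation in $K$. Its right-hand side is smooth in $Q$, continuous in time
and $C^1$ in the starting point. Since $|A|\le C(\varrho)$ and $Q:\psi'(Q)\ge0$, Lemma
\ref{clos}(a) gives along each trajectory
\begin{equation}\label{conf}
\frac{d}{dt}\psi(Q)=3Q:A-3\Gamma Q:\psi'(Q)\le C(\varrho).
\end{equation}
Therefore $Q$ exists on $[0,\tau]$, is of class $C^1$, and stays in a sublevel set $K'$
of $\psi$. The set $K'\subset K$ is compact and convex, and it depends only on $\varrho$
and $\max\psi(Q^0)$. Differentiation with respect to the starting point gives
\begin{equation}\label{lip}
\|\nabla Q(t)\|_{L^\infty}\le C\big(1+\|\nabla Q^0\|_{L^\infty}\big)e^{Ct},\qquad
C=C(\varrho,K').
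\end{equation}

Let $Q_1,Q_2$ correspond to two elements of $\mathcal X_\tau$ at distance $\ell$. By
\eqref{aux} and \eqref{lip},
\[
\big|(\partial_t+\bu_1\cdot\nabla)(Q_1-Q_2)\big|\le C|Q_1-Q_2|+C\ell .
\]
Hence $\|Q_1(t)-Q_2(t)\|_{L^\infty}\le C\tau\ell$.

\medskip
\textbf{Step 2.} Write \eqref{appa} and \eqref{appc} as $\partial_t\bv=\Xi(\bv,Q)$. The
map $\Xi$ is bounded and Lipschitz on
$\{\bu\in\bm V_k:\|\bu\|\le\varrho\}\times C(\overline\Omega;K')$. With $Q$ from Step 1,
put
\[
\bv(t)=\bv^0+\int_0^t\Xi(\bu,Q)\,ds .
\]
For small $\tau$, the map $(\bu,P)\mapsto(\bv,Q)$ is a contraction of $\mathcal X_\tau$
into itself. The choice of $\tau$ depends only on upper bounds for $\varrho$,
$\max\psi(Q^0)$ and $\|\nabla Q^0\|_{L^\infty}$. The fixed point is a local solution.

\medskip
\textbf{Step 3.} We have $Q=R-k^{-1}\Delta R$, and $\Delta R=k(R-Q)$ is $C^1$ in space.
Thus $(\Delta R,(\bv\cdot\nabla)\Delta R)=0$, and
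\[
(\mu,(\bv\cdot\nabla)Q)=-L(\Delta R,(\bv\cdot\nabla)R)=L(\nabla R\odot\nabla R,\nabla\bv).
\]
Since $\frac{d}{dt}\cE_k=(\partial_t\bv,\bv)+(\mu,\partial_tQ)$, testing \eqref{appa}
with $\bv$ and \eqref{appb} with $\mu$ gives \eqref{Ek}. Because $Q$ is physical, the
term $\frac\alpha2|Q|^2$ is bounded, whatever the value of $\alpha$. So \eqref{Ek}
bounds $\|\bv\|$. The arguments giving \eqref{conf} and \eqref{lip} then bound
$\max\psi(Q)$ and $\|\nabla Q\|_{L^\infty}$ on bounded time intervals. Hence the
solution can be continued to $[0,\infty)$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm1}}

\subsubsection{Uniform estimates}

\noindent Let $(\bv,Q,R,\mu)$ be the solution from Proposition \ref{prop}, and write
$d=d(Q)$. From now on, constants do not depend on $k$.

\medskip
\noindent\textbf{First estimate.} Using $Q_0$ as a competitor in the definition of
$e_k(Q_0^k)$, we obtain from \eqref{data}
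\begin{equation}\label{E0}
\limsup_{k\to\infty}\cE_k(0)\le\cE(\bv_0,Q_0).
\end{equation}
Both $Q$ and $R$ take values in $K$, by \eqref{maxp}. Hence \eqref{Ek} gives
\begin{equation}\label{est1}
\sup_{t\ge0}\Big(\|\bv\|^2+\|R\|_{H^1}^2+k\|Q-R\|^2\Big)
+\int_0^\infty\!\!\int_\Omega\big(|\nabla\bv|^2+|\mu|_Q^2\big)dx\,dt\le C .
\end{equation}

\noindent\textbf{Second estimate.} Choose $\sigma>0$ such that the closed
$\sigma$-neighbourhood of $Q_b(\overline\Omega)$ lies in $K$. For $|X|\le1$, convexity
gives $\psi'(Q):(Q_b+\sigma X-Q)\le\psi(Q_b+\sigma X)\le C$. Maximizing in $X$, we find,
as in \cite{MZ},
\[
\psi'(Q):(Q-Q_b)\ge\sigma|\psi'(Q)|-C .
\]
Moreover, by \eqref{yos},
\[
-(\Delta R,Q-Q_b)=(\nabla R,\nabla(R-Q_b))+k^{-1}\|\Delta R\|^2\ge-C .
\]
We test \eqref{appc} with $Q-Q_b$ and use Lemma \ref{clos}(c),(d). This gives
\[
\int_\Omega\frac{dx}{d}\le C+C\|\mu\|_{L^1},\qquad
\|\mu\|_{L^1}\le C\Big(\int_\Omega\frac{dx}{d}\Big)^{1/2}
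\Big(\int_\Omega|\mu|_Q^2\,dx\Big)^{1/2}.
\]
By Young's inequality and \eqref{appc},
\begin{equation}\label{est2}
\int_\Omega\frac{dx}{d}+\|\mu\|_{L^1}+\|\Delta R\|_{L^1}
\le C\Big(1+\int_\Omega|\mu|_Q^2\,dx\Big).
\end{equation}

\noindent\textbf{Third estimate.} We test \eqref{appb} with $\Phi'(Q)$. The transport
term drops out, and \eqref{ent1} gives
\begin{align*}
\frac{d}{dt}\int_\Omega\Phi(Q)\,dx+\Gamma(G'(Q),\psi'(Q))
&=(G'(Q)+Z,\nabla\bv)-\Gamma(Z,\mu)\\
&\quad+\Gamma\alpha(G'(Q),Q)+\Gamma L(G'(Q),\Delta R).
\end{align*}
By \eqref{ent2}, the first three terms on the right are bounded by
$C\int_\Omega h\,(1+|\nabla\bv|+|\mu|_Q)\,dx$.

For the last term, recall that $\Delta R=k(R-Q)$ and that $G'$ is monotone. By
\eqref{maxp}, $R(t)$ takes values in a compact subset of $K$, so
$G'(R)-G'(Q_b)\in\cV$. Using \eqref{yos} and the convexity of $G$, we obtain
\begin{align*}
(G'(Q),\Delta R)&\le(G'(R),\Delta R)\\
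&=(G'(Q_b),\Delta R)+\big(\nabla[G'(Q_b)],\nabla R\big)
-\sum_j\int_\Omega G''(R)[\partial_jR,\partial_jR]\,dx\\
&\le C\|\Delta R\|_{L^1}+C\|\nabla R\| .
\end{align*}
Now $h^2\le h/d$ and $h/d\ge c\,d^{-4/3}$. Young's inequality, \eqref{ent2},
\eqref{est1} and \eqref{est2} therefore yield
\[
\frac{d}{dt}\int_\Omega\Phi(Q)\,dx+c\int_\Omega d^{-4/3}\,dx
\le C\Big(1+\|\nabla\bv\|^2+\int_\Omega|\mu|_Q^2\,dx\Big).
\]
We multiply by $t$ and integrate. Since $0\le\Phi\le1/d$, estimates \eqref{est1} and
\eqref{est2} give
\begin{equation}\label{est3}
\int_0^T\!\!\int_\Omega t\,d^{-4/3}\,dx\,dt\le C_T .
\end{equation}

\noindent\textbf{Fourth estimate.} We have $|\mu|\le Cd^{-1/2}|\mu|_Q$ and
$|\psi'(Q)|\le C/d$. As $\frac38+\frac12=\frac78$, H\"older's inequality,
\eqref{est1} and \eqref{est3} bound $\mu$, and then $\Delta R$, in
$L^{8/7}(\Omega\times(\tau,T))$. With the elliptic estimate for the Dirichlet or the
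Neumann problem, we get
\begin{equation}\label{est4}
\|\psi'(Q)\|_{L^{4/3}(\Omega\times(\tau,T))}+\|\mu\|_{L^{8/7}(\Omega\times(\tau,T))}
+\|R\|_{L^{8/7}(\tau,T;W^{2,8/7})}\le C_{\tau,T}.
\end{equation}

\noindent\textbf{Fifth estimate.} By Lemma \ref{clos}(b),
$|\cJ_Q\mu|+|\cJ_Q^*\mu|\le C|\mu|_Q$. The tensors $\bv\otimes\bv$ and
$\nabla R\odot\nabla R$ are bounded in $L^\infty(0,T;L^1)$, and $Q$ is bounded. Hence
\eqref{appa}, \eqref{appb} and the boundedness of $\Pi_k$ on $\Ws$ imply
\begin{equation}\label{est5}
\|\partial_t\bv\|_{L^2(0,T;\Ws')}+\|\partial_tQ\|_{L^2(0,T;(H^1)')}\le C_T .
\end{equation}

\subsubsection{Passage to the limit as $k\to\infty$}

\noindent We now write $(\bv_k,Q_k,R_k,\mu_k)$ for the approximate solutions. By a
diagonal argument, we may take all limits below along a single subsequence, for all
$0<\tau<T$.

By \eqref{est1}, \eqref{est5} and the Aubin--Lions--Simon lemma \cite{Si}, we have
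$\bv_k\to\bv$ weakly in $L^2(0,T;\Vs)$ and strongly in
$L^2(0,T;\Hs)\cap C([0,T];\Ws')$. Likewise, $Q_k\to Q$ in $C([0,T];(H^1)')$. Since
$\|Q_k-R_k\|^2\le C/k$ and $R_k$ is bounded in $L^\infty(0,T;H^1)$, interpolation gives
\[
Q_k\to Q,\quad R_k\to Q\qquad\text{in }C([0,T];L^2)\text{ and a.e. in }\Omega_T .
\]
For every $t$ we have $\bv_k(t)\rightharpoonup\bv(t)$ in $L^2$ and
$R_k(t)\rightharpoonup Q(t)$ in $H^1$. Thus $\bv$ and $Q$ have the required weak
continuity and initial values.

By Fatou's lemma, \eqref{est2} and \eqref{est3}, the function $1/d(Q)$ lies in
$L^1(\Omega_T)$ and the first part of \eqref{gain} holds. In particular, $Q\in K$ a.e.
Therefore $\cM_{Q_k}$, $\cJ_{Q_k}$, and the square roots of $\cM_{Q_k}$ and
$\cJ_{Q_k}|_{\cS}$, converge boundedly a.e. Also $\psi'(Q_k)\to\psi'(Q)$ a.e. By
\eqref{est4}, the second part of \eqref{gain} holds, and
\[
\Delta R_k\rightharpoonup\Delta Q,\qquad
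\mu_k\rightharpoonup\mu=\psi'(Q)-\alpha Q-L\Delta Q
\qquad\text{in }L^{8/7}(\Omega\times(\tau,T)).
\]
The sequences $\cJ_{Q_k}\mu_k$, $\cJ^*_{Q_k}\mu_k$ and $\cJ_{Q_k}^{1/2}\mu_k$ are bounded
in $L^2(\Omega_T)$. Their weak limits are identified on each $\Omega\times(\tau,T)$. So
they converge weakly in $L^2(\Omega_T)$ to $\cJ_Q\mu$, $\cJ_Q^*\mu$ and
$\cJ_Q^{1/2}\mu$. Hence $|\mu|_Q\in L^2(\Omega_T)$, and Lemma \ref{clos}(c),(d) shows
that $\mu$ and $\Delta Q$ lie in $L^1(\Omega_T)$. Identity \eqref{green} follows from
\eqref{yos} when $P$ vanishes near $t=0$, and then in general by dominated convergence.

Next, $R_k-Q$ takes values in $\cV$ and tends to zero in $L^8(\Omega_T)$. By \eqref{yos}
and \eqref{est4},
\[
\int_\tau^T\|\nabla(R_k-Q)\|^2dt
=-\int_\tau^T\Big((\Delta R_k,R_k-Q)+(\nabla Q,\nabla(R_k-Q))\Big)dt\longrightarrow0 .
\]
In view of \eqref{est1}, it follows that
$\nabla R_k\odot\nabla R_k\to\nabla Q\odot\nabla Q$ in $L^1(\Omega_T)$.

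We can now let $k\to\infty$ in \eqref{appa} for $\bz\in\bigcup_j\bm V_j$, and obtain
\eqref{weakv} by density. We also pass to the limit in \eqref{appb} in the sense of
distributions, with the transport term in divergence form. Since
$(\bv\cdot\nabla)Q\in L^1(\Omega_T)$, we get $\partial_tQ\in L^1(\Omega_T)$, and
\eqref{sysc} holds a.e. Finally, $e_k(Q_k)\ge\frac12\|\nabla R_k\|^2$. So \eqref{EI}
follows for every $t$ from \eqref{Ek}, \eqref{E0}, Fatou's lemma and weak lower
semicontinuity. This proves Theorem \ref{thm1}.\hfill$\blacksquare$

\section{Weak--Strong Uniqueness}\label{sec4}

\noindent The relative energy inequality contains the integral of $1/d(Q)$ over the set
where the weak solution is close to $\partial K$, multiplied by a constant that is not
small. We first estimate this integral. For this we need an entropy pair that vanishes
away from $\partial K$ and can be used for every weak solution.

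\begin{lemma}\label{layer}
Let $(\bv,Q)$ be a global weak solution. Let $\delta>0$ satisfy $d(Q_b)\ge\delta$ and
$d(Q_0)\ge\delta$ a.e. in $\Omega$. Then, for all $t\ge0$,
\begin{equation}\label{layerineq}
\int_0^t\!\!\int_{\{d(Q)\le\delta/2\}}\frac{dx\,ds}{d(Q)}
\le C_\delta\int_0^t\!\!\int_{\{d(Q)<\delta\}}\big(1+|\nabla\bv|+|\mu|_Q\big)\,dx\,ds .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Note that $\delta\le\frac13$. Choose a smooth convex function
$g$ with $g'=-1$ on $(-\infty,\delta/2]$ and $g=0$ on $[\delta,\infty)$. Define
\[
G_\delta(Q)=\tfrac32\big(\tr g(M)+\tr g(I-M)\big),\qquad\gamma(s)=g'(s)-g'(1-s).
\]
The function $G_\delta$ is smooth, and it is convex by \cite{Dav}. Its gradient is the
traceless part of $\frac32\gamma(M)$, which vanishes where $d\ge\delta$. The function
$\gamma$ is nondecreasing and satisfies $\gamma(1-s)=-\gamma(s)$. It equals $-1$ on
$[0,\delta/2]$ and is nonnegative on $[\frac13,1]$. By \eqref{cheb} and Lemma
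\ref{clos}(c),
\begin{equation}\label{Gd}
G_\delta':\psi'\ge0\ \text{ in }K,\qquad
G_\delta':\psi'\ge\tfrac12(b_3-b_1)\ge\frac cd-C\ \text{ where }d\le\frac\delta2 .
\end{equation}
Let $\{i,j,l\}=\{1,2,3\}$. Then $\gamma(m_l)=-\gamma(m_i+m_j)$, and
$(G_\delta')_{ii}=\gamma(m_i)-\frac12\gamma(m_j)-\frac12\gamma(m_l)$. Since
$3Q_{ii}=3m_i+\gamma(0)$, we obtain
\begin{equation}\label{tang}
\big|(G_\delta'-3Q)_{ii}\big|
=\Big|\gamma(m_i)-\gamma(0)+\tfrac12\big(\gamma(m_i+m_j)-\gamma(m_j)\big)-3m_i\Big|
\le C_\delta m_i .
\end{equation}

Let $N$ be the maximum of $\psi$ on $\{d\ge\delta\}$. Choose a smooth function $\theta$
with $0\le\theta\le1$, $\theta=0$ on $(-\infty,N]$ and $\theta=1$ on $[N+1,\infty)$. The
matrix
\[
W=3\theta(\psi(Q))Q-G_\delta'(Q)\in\cS
\]
is diagonal in the basis of Lemma \ref{clos} and vanishes where $d\ge\delta$. It
satisfies $|W_{ii}|\le C_\delta m_i$. Indeed, this is \eqref{tang} where $\psi\ge N+1$,
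and the set $\{\psi\le N+1\}$ is compact in $K$. Thus Lemma \ref{clos}(d) gives
\begin{equation}\label{Wmu}
|W:\mu|\le C_\delta|\mu|_Q\,\mathbf 1_{\{d<\delta\}} .
\end{equation}

Take smooth functions $0\le\theta_j\le\theta$ with compact support that converge to
$\theta$ pointwise, and put $\Theta_j(Q)=\int_0^{\psi(Q)}\theta_j(s)\,ds$. Each
$\Theta_j$ is nonnegative, smooth on $\cS$, and constant outside a compact subset of
$K$. Also $\Theta_j(Q_0)=0$. Since $Q\in W^{1,1}(\Omega_t)$, the chain rule,
\eqref{sysc} and Lemma \ref{clos}(a) give
\[
0\le\int_\Omega\Theta_j(Q(t))\,dx
=\int_{\Omega_t}3\theta_j(\psi(Q))\,Q:(\nabla\bv-\Gamma\mu)\,dx\,ds .
\]
As $\mu\in L^1(\Omega_t)$, we may let $j\to\infty$. Inserting
$3\theta Q=W+G_\delta'$ and \eqref{sysd}, we find
\[
\Gamma\int_{\Omega_t}G_\delta':\psi'
\le\int_{\Omega_t}\Big(3\theta\,Q:\nabla\bv-\Gamma W:\mu+\Gamma\alpha\,G_\delta':Q\Big)
+\Gamma L\int_{\Omega_t}G_\delta'(Q):\Delta Q .
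\]
Because $G_\delta'(Q_b)=0$, the function $G_\delta'(Q)$ is admissible in \eqref{green}.
So the last integral is nonpositive, by the convexity of $G_\delta$. The integrand of the
first integral on the right vanishes where $d\ge\delta$. Now \eqref{Gd} and \eqref{Wmu}
give \eqref{layerineq}.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.} Let $(\bv,Q)$ be a global weak solution.
Fix $\delta>0$ with $d(Q_b)\ge\delta$ and $d(\tQ)\ge2\delta$. Constants may now depend
on $(\tv,\tQ)$. We write $\cJ=\cJ_Q$, $\widetilde\cJ=\cJ_{\tQ}$ and
\[
\bw=\bv-\tv,\qquad q=Q-\tQ,\qquad\zeta=\mu-\tm,\qquad
r=\psi'(Q)-\psi'(\tQ)-\psi''(\tQ)q .
\]
Then $\zeta-r=\psi''(\tQ)q-\alpha q-L\Delta q$. We also put
\[
y=\|\bw\|^2+\|q\|_{H^1}^2,\qquad
\cD=\|\nabla\bw\|^2+\int_\Omega|\zeta|_Q^2\,dx,\qquad
\mathcal N=\int_{\{d(Q)\le\delta/2\}}\frac{dx}{d(Q)} .
\]
Where $d(Q)<\delta$ we have $|q|\ge\delta$. The operators $\cM_Q$ are bounded on $K$,
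and $\cM_Q$ and $\psi$ are smooth on the compact convex set $\{d\ge\delta/2\}$. Hence
\begin{equation}\label{pw}
|\cM_Q-\cM_{\tQ}|+|\cJ-\widetilde\cJ|\le C|q|,\qquad
\int_\Omega\Big(|r|+\frac{|q|^2}{d(Q)}\Big)dx\le C(y+\mathcal N).
\end{equation}

Consider the relative energy
\[
\cH=\cE(\bv,Q)-\cE(\tv,\tQ)-(\tv,\bw)-(\tm,q).
\]
It vanishes at $t=0$. By the convexity of $\psi$,
\begin{equation}\label{Hlow}
\cH\ge\tfrac12\|\bw\|^2+\tfrac L2\|\nabla q\|^2-\tfrac{|\alpha|}2\|q\|^2 .
\end{equation}
The function $\cE(\tv,\tQ)+(\tv,\bw)+(\tm,q)$ is absolutely continuous. Its derivative
is the sum of the following four terms:
\begin{align*}
(\partial_t\tv,\bw)&=-((\tv\cdot\nabla)\tv,\bw)-a_{\tQ}(\tv,\bw)
-(\tm,\widetilde\cJ\nabla\bw)+(\tm,(\bw\cdot\nabla)\tQ),\\
\langle\partial_t\bv,\tv\rangle&=(\bv\otimes\bv,\nabla\tv)-a_Q(\bv,\tv)
-(\mu,\cJ\nabla\tv)+L(\nabla Q\odot\nabla Q,\nabla\tv),\\
(\partial_t\tm,q)&=(\zeta-r,\partial_t\tQ)
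=(\zeta,\widetilde\cJ(\nabla\tv-\Gamma\tm))-(\zeta,(\tv\cdot\nabla)\tQ)-(r,\partial_t\tQ),\\
(\tm,\partial_tQ)&=(\tm,\cJ(\nabla\bv-\Gamma\mu))-(\tm,(\bv\cdot\nabla)Q).
\end{align*}
In the third line we used \eqref{green} with $P$ a time-dependent multiple of
$\partial_t\tQ$. In the first line we used the identity
\begin{equation}\label{eri}
\big(\psi'(P)-\alpha P-L\Delta P,(\bz\cdot\nabla)P\big)=L(\nabla P\odot\nabla P,\nabla\bz),
\qquad\bz\in\Vs,\ P\in C^2(\overline\Omega;K).
\end{equation}

Take $\bz=\tv$ in \eqref{eri} and differentiate at $P=\tQ$ in a smooth direction. After
one integration by parts, the result extends to all directions in $H^1$, and in
particular to $q$. Since $(\tv\cdot\nabla)\tQ\in H^1_0\cap L^\infty$, identity
\eqref{green} turns it into
\begin{equation}\label{eri2}
(\zeta-r,(\tv\cdot\nabla)\tQ)+(\tm,(\tv\cdot\nabla)q)
=L(\nabla q\odot\nabla\tQ+\nabla\tQ\odot\nabla q,\nabla\tv).
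\end{equation}
We subtract the time integrals of the four terms from \eqref{EI}. Using \eqref{eri} with
$(\bz,P)=(\tv,\tQ)$ and \eqref{eri2}, we obtain
\begin{equation}\label{REI}
\cH(t)+\int_0^t\Big(a_Q(\bw,\bw)+\Gamma\int_\Omega|\zeta|_Q^2\,dx\Big)ds
\le\int_0^t\sum_{j=1}^4I_j\,ds,
\end{equation}
where
\begin{align*}
I_1&=-((\bw\cdot\nabla)\tv,\bw)+(\tm,(\bw\cdot\nabla)q)-L(\nabla q\odot\nabla q,\nabla\tv),\\
I_2&=\beta\big((\cM_{\tQ}-\cM_Q)\nabla\tv,\nabla\bw\big)+(\tm,(\widetilde\cJ-\cJ)\nabla\bw),\\
I_3&=\big(\zeta,(\cJ-\widetilde\cJ)(\nabla\tv-\Gamma\tm)\big),\\
I_4&=\big(r,\partial_t\tQ+(\tv\cdot\nabla)\tQ\big).
\end{align*}
By \eqref{pw} and Lemma \ref{clos}(d),
\[
|I_1|\le Cy,\qquad|I_2|\le Cy^{1/2}\cD^{1/2},\qquad
|I_3|\le C(y+\mathcal N)^{1/2}\cD^{1/2},\qquad|I_4|\le C(y+\mathcal N).
\]

Next, we test the difference of the two equations \eqref{sysc} with the bounded function
$q$. By Lemma \ref{clos}(b) and \eqref{pw},
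\begin{align*}
\tfrac12\|q(t)\|^2
&=\int_0^t\Big(q,\ \cJ(\nabla\bw-\Gamma\zeta)+(\cJ-\widetilde\cJ)(\nabla\tv-\Gamma\tm)
-(\bw\cdot\nabla)\tQ\Big)ds\\
&\le C\int_0^t\big(y+y^{1/2}\cD^{1/2}\big)ds .
\end{align*}
We add $1+|\alpha|$ times this inequality to \eqref{REI}. With \eqref{Hlow} and Young's
inequality, this gives
\begin{equation}\label{almost}
y(t)+\int_0^t\cD\,ds\le C\int_0^t(y+\mathcal N)\,ds .
\end{equation}

It remains to estimate $\mathcal N$. The set $\{d(Q)<\delta\}$ has measure at most
$\delta^{-2}\|q\|^2$, and $|\nabla\bv|+|\mu|_Q\le C+|\nabla\bw|+|\zeta|_Q$. Lemma
\ref{layer} therefore yields
\[
\int_0^t\mathcal N\,ds\le C\int_0^t\big(y+y^{1/2}\cD^{1/2}\big)ds .
\]
We insert this in \eqref{almost} and use Young's inequality once more, to find
$y(t)\le C\int_0^ty\,ds$. Since $y$ is bounded, Gronwall's lemma gives $y=0$ on
$[0,T]$.\hfill$\blacksquare$

\section{Appendix}

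\noindent Here we prove Lemma \ref{clos}. The assertions on $\cM_Q$ in (b), and the
symmetry of $\cJ_Q$ on $\cS$, are immediate from \eqref{J}--\eqref{quad}.

\medskip
\noindent\textbf{Step 1. Reduction of (d).} It suffices to prove that, for $X\in\cS$,
\begin{equation}\label{low}
|X|_Q^2\ge c\Big(m_1(X_{11}-X_{33})^2+m_2(X_{22}-X_{33})^2+m_1\sum_{i<j}X_{ij}^2\Big).
\end{equation}
Indeed, $X$ is traceless, so the right-hand side is at least $cm_1|X|^2$. If $W\in\cS$ is
diagonal, then $W:X=W_{11}(X_{11}-X_{33})+W_{22}(X_{22}-X_{33})$, and the second part of
(d) follows as well.

\medskip
\noindent\textbf{Step 2. The quadratic closure.} Here $\psi'(Q)$ is the traceless part of
$-\frac12M^{-1}$. This gives the ordering of the eigenvalues and (c). Part (e) is
obvious. For $X\in\cS$, put $Y=X-(X:M)I$. Then $\tr(YM)=0$, and
\[
X:\cJ_QA=2(YM):A,\qquad|X|_Q^2=2|YM^{1/2}|^2=2\sum_{i,j}m_jY_{ij}^2 .
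\]
These formulas imply (b). They also imply \eqref{low}, because
$X_{ii}-X_{33}=Y_{ii}-Y_{33}$ and $m_i\le m_3$. For $X=\psi'(Q)$ we have
$2YM=3M-I=3Q$, which is (a).

\medskip
\noindent\textbf{Step 3. The Bingham closure.} Denote the mean with respect to $\rho_Q$
by $\langle\cdot\rangle$. Choose a basis in which $B=\psi'(Q)$ is diagonal with
increasing entries. By symmetry under the reflections $p_i\mapsto-p_i$, the matrix $M$ is
diagonal, and so is $\cM_QY$ for diagonal $Y$. Symmetrization under the exchange of
$p_i$ and $p_j$ shows that $m_j-m_i=\langle p_j^2-p_i^2\rangle\ge0$ for $i<j$.

Let $t_A(p)=Ap-(p\cdot Ap)p$. Then
\[
X:\cJ_QA=2\langle t_X\cdot t_A\rangle,\qquad|X|_Q^2=2\langle|p\times Xp|^2\rangle,
\]
and (b) follows from the Cauchy--Schwarz inequality. On the sphere we have
$\nabla\rho_Q=2\rho_Qt_B$ and $\dv t_A=\tr A-3p\cdot Ap$. An integration by parts gives
$B:\cJ_QA=3M:A-\tr A$, which is (a).

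Now put $s_i=(1+b_3-b_i)^{-1/2}$ and $S=\diag(s_1,s_2,s_3)$, so that
$s_1\le s_2\le s_3=1$. The density $\rho_Q$ is proportional to $\exp(-|S^{-1}p|^2)$. We
substitute $p=S\omega/\lambda$, where $\omega\in\mathbb S^2$ and $\lambda=|S\omega|$. The
Jacobian is $\lambda^{-3}\det S$, and therefore
\[
\langle F\rangle=\frac1z\int_{\mathbb S^2}F\Big(\frac{S\omega}{\lambda}\Big)
\lambda^{-3}e^{-1/\lambda^2}d\omega,\qquad
z=\int_{\mathbb S^2}\lambda^{-3}e^{-1/\lambda^2}d\omega .
\]
We have $|\omega_3|\le\lambda\le1$. For each $j\ge0$, the function
$\lambda^{-j}e^{-1/\lambda^2}$ is bounded above on $\mathbb S^2$, and it is bounded below
by a positive constant on the cap $\Sigma=\{\omega_3\ge\frac12\}$. Both bounds are
independent of $Q$. Consequently,
\[
c\le z\le C,\qquad cs_i^2\le m_i\le Cs_i^2,\qquad
\langle p_i^2p_j^2\rangle\le Cs_i^2s_j^2\le Cm_im_j .
\]
This proves (c) and (e).

Finally, for $i=1,2$, the expression $\lambda^2\big(p_3(Xp)_i-p_i(Xp)_3\big)$ is a
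quadratic form $F_i$ in $\omega$. Since $p_3(Xp)_i-p_i(Xp)_3$ is, up to sign, a component
of $p\times Xp$, we have
\[
|X|_Q^2\ge c\int_\Sigma(F_1^2+F_2^2)\,d\omega .
\]
In $F_1$, the coefficients of $\omega_1\omega_3$, $\omega_2\omega_3$ and $\omega_3^2$ are
$s_1(X_{11}-X_{33})$, $s_2X_{12}$ and $X_{13}$. In $F_2$, the coefficients of
$\omega_2\omega_3$ and $\omega_3^2$ are $s_2(X_{22}-X_{33})$ and $X_{23}$. The
$L^2(\Sigma)$ norm is a norm on the finite-dimensional space of quadratic forms, so it
controls every coefficient. This gives \eqref{low} and completes the proof of Lemma
\ref{clos}.\hfill$\blacksquare$

\end{document}
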